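\documentclass{article}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\un}{\mathbf{1}}

\title{Sharp Point Selection on Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut a convex curve in $\R^d$, for instance the moment curve, into $N$ consecutive arcs, and pick one point on each arc. When is there a point that lies in the convex hull of every such choice? The point selection lemma of Alon, Kaplan, Nivasch, Sharir and Smorodinsky provides one when $N$ is about $d^2/2$. We prove that the exact threshold is $N=2d$, for every convex curve and every choice of arcs. With $2d$ arcs, a common point is given by a closed formula. With $2d-1$ arcs, no finite set meets all the convex hulls. It follows that the alternating $r$-partition of any order-type homogeneous sequence of $2d(r-1)+rt+1$ points is a Tverberg partition with tolerance $t$. This answers the recent question of whether $O(dr)$ points suffice when $t=0$. We also determine the number of blocks that forces every rainbow partition of such a sequence to be Tverberg, and we reduce from about $d^2/4$ to $d-2$ the exponent of the inverse Ackermann function in the bound for weak $\varepsilon$-nets on convex curves.
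\end{abstract}

\tableofcontents

\section{Introduction}

Ever since the theorems of Radon and Tverberg \cite{Tverberg}, much of combinatorial convexity has been concerned with finding one point in many convex hulls at once. Convex curves, that is, curves in $\R^d$ meeting every hyperplane at most $d$ times, have a special place in this subject. They carry the cyclic polytopes and are the geometric form of Chebyshev systems \cite{KS}. By Ramsey's theorem, every long sequence of points in general position has a long subsequence with the order type of points on such a curve. For this reason they appear in the study of Tverberg partitions \cite{BLN, PS, Por}, of partitions with tolerance \cite{SS, BH, Alt}, and of weak $\varepsilon$-nets \cite{MW, AKNSS, BMN}.

A basic tool in this setting is the \emph{point selection lemma} of \cite{AKNSS}. It assigns a point of $\R^d$ to a tuple of \emph{separators} on the curve, in such a way that this point belongs to the convex hull of every set that interleaves the separators. The strength of the lemma is measured by the number of separators, which in \cite{AKNSS} is $(1+o(1))d^2/2$. This quadratic growth passes to the applications, and leaves two gaps.

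The first concerns the alternating partition, in which the points of a sequence are coloured cyclically with $r$ colours. Let $c_0(d,r)$ be the number of points that forces the convex hulls of the colour classes to meet. The lemma gives $c_0(d,r)=O(d^2r)$, while the known lower bounds are of order $dr$. Question~3 of \cite{Alt} asks whether $c_0(d,r)\le Cdr$ for an absolute constant $C$. The second concerns weak $\varepsilon$-nets for points on a convex curve. Both the upper and the lower bounds on their size have the form $\varepsilon^{-1}2^{\alpha(1/\varepsilon)^{\kappa}}$, up to lower order factors in the exponent, where $\alpha$ is the inverse Ackermann function. In the upper bound $\kappa$ is about $d^2/4$ \cite{AKNSS}, and in the lower bound it is $\lfloor d/2\rfloor-1$ \cite{BMN}.

In this paper we determine the exact form of the point selection lemma. A \emph{transversal} of a family of arcs is a set obtained by picking one point on each arc.

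\begin{theorem}[Exact threshold]\label{thm:main}
Let $d\ge2$, let $\gamma$ be a convex curve in $\R^d$, and let $A_k=\gamma([\tau_{k-1},\tau_k])$ for $1\le k\le N$, where $\tau_0<\dots<\tau_N$.
\begin{enumerate}[label=(\roman*)]
\item If $N\ge 2d$, there is a point that lies in the convex hull of every transversal of $A_1,\dots,A_N$.
\item If $N\le 2d-1$, then for every finite set $Y\subset\R^d$ there is a transversal whose convex hull is disjoint from $Y$.
\end{enumerate}
\end{theorem}

The common point in (i) is explicit. Pass a hyperplane through every second separator, and average the other separators with weights inversely proportional to their distances from this hyperplane.
\medskip

The paper is organized as follows. Section~\ref{sec:background} fixes the terminology and reviews earlier work. In Section~\ref{sec:selection} we define the selection point and state the two halves of Theorem~\ref{thm:main} in their precise form. Section~\ref{sec:tverberg} is devoted to Tverberg partitions. There we obtain the exact threshold for rainbow partitions and the bound $c_0(d,r)\le 2d(r-1)+1$, which answers the question of \cite{Alt} with $C=2$. Weak $\varepsilon$-nets are treated in Section~\ref{sec:nets}, and Section~\ref{sec:conclusion} says what remains open. All proofs are given in the Appendix.

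\section{Background and Preliminaries}\label{sec:background}

Throughout, $d\ge2$. We write $\conv S$ and $\aff S$ for the convex and affine hulls of $S\subset\R^d$, and $\un\{\mathcal E\}$ for the indicator of a condition $\mathcal E$. An \emph{affine dependence} is a finitely supported family of real numbers $(\lambda_z)$, indexed by points, such that $\sum_z\lambda_z=0$ and $\sum_z\lambda_z z=0$. The number of \emph{sign changes} of a sequence of nonzero real numbers is the number of pairs of consecutive terms with opposite signs.

\subsection{Convex Curves and Homogeneous Sets}

A \emph{convex curve} is a continuous map $\gamma$ from an interval to $\R^d$ such that, for every hyperplane $H$, at most $d$ parameters $t$ satisfy $\gamma(t)\in H$. The standard example is the moment curve $t\mapsto(t,t^2,\dots,t^d)$. The following notion covers both curves and finite sequences.

\begin{definition}[Homogeneous set]
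A totally ordered set $\Gamma\subset\R^d$ with at least $d+1$ points is \emph{order-type homogeneous}, or \emph{homogeneous} for short, if the determinants
\[
\det\begin{pmatrix}1&\cdots&1\\ z_0&\cdots&z_d\end{pmatrix},\qquad z_0<\dots<z_d\ \text{ in }\Gamma,
\]
are all nonzero and all have the same sign.
\end{definition}

Inequalities between points always refer to the order of $\Gamma$. A convex curve, ordered by its parameter, is homogeneous (Lemma~\ref{lem:curve}). The property that we use most is classical: an affine function changes sign at most $d$ times along a homogeneous set (Lemma~\ref{lem:signs}).

\subsection{Tverberg Partitions and Weak Nets}

A partition of a finite set of points is a \emph{Tverberg partition} if the convex hulls of its parts have a common point. It has \emph{tolerance} $t$ if this remains true after the deletion of any $t$ or fewer points. The \emph{alternating $r$-partition} of $p_1<\dots<p_n$ groups the points according to their index modulo $r$. We denote by $c_t(d,r)$ the least $n$ such that the alternating $r$-partition of every homogeneous sequence of $n$ points in $\R^d$ is a Tverberg partition with tolerance $t$. An upper bound on $c_t(d,r)$ applies in particular to points on the moment curve.

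A \emph{weak $\varepsilon$-net} for a finite set $X\subset\R^d$ is a set that meets every convex set containing at least $\varepsilon|X|$ points of $X$. The inverse Ackermann hierarchy is defined by $\alpha_1(x)=x/2$ and, for $m\ge2$, by $\alpha_m(x)=0$ if $x\le1$ and $\alpha_m(x)=1+\alpha_m(\alpha_{m-1}(x))$ otherwise. The inverse Ackermann function is $\alpha(x)=\min\{m:\alpha_m(x)\le3\}$.

\subsection{Point Selection on Curves - Related Works}

Matou\v{s}ek and Wagner \cite{MW} constructed weak $\varepsilon$-nets of size $\varepsilon^{-1}\operatorname{polylog}(1/\varepsilon)$ for points on the moment curve. Alon, Kaplan, Nivasch, Sharir and Smorodinsky \cite{AKNSS} split the problem into a geometric part, the point selection lemma, and a combinatorial part, the stabbing of interval chains by tuples. They solved the combinatorial part almost exactly. Bukh, Matou\v{s}ek and Nivasch \cite{BMN} found sets on a convex curve that require weak nets of size $\varepsilon^{-1}2^{\Omega(\alpha(1/\varepsilon)^{\lfloor d/2\rfloor-1})}$ when $d\ge4$.

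For Tverberg partitions, the order type of a homogeneous sequence does not determine which partitions occur \cite{BLN, PS}. P\'or \cite{Por} proved a conjecture of Bukh, Loh and Nivasch \cite{BLN} that describes the partitions occurring in a suitable \emph{subsequence} of every very long sequence. That result does not apply to the given sequence itself. For the alternating partition, Tverberg's number $(d+1)(r-1)+1$ is a lower bound on $c_0(d,r)$ (see \cite{PS}), and it is not always sufficient \cite{BH, Alt}.

It is instructive to see where a factor $d$ is lost in the direct approach. By Helly's theorem it is enough to intersect $d+1$ convex hulls. If these have no common point, there are $d+1$ affine functions with sum zero, each positive on one of the hulls. At every separator one of these functions is nonpositive, and a single function can be nonpositive at about $d/2$ separators. This yields a contradiction only when there are about $d^2/2$ separators. We avoid Helly's theorem, and compare the \emph{sizes} of the positive and negative values of a single affine function.

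\section{The Selection Point}\label{sec:selection}

\subsection{Definition and Main Property}

\begin{definition}[Selection point]\label{def:point}
Let $c_0<c_1<\dots<c_{2d-1}$ be points of a homogeneous set $\Gamma\subset\R^d$. Let $q$ be a nonzero affine function that vanishes at the $d$ points $c_1,c_3,\dots,c_{2d-1}$, and put
\[
E=\begin{cases}\{c_0,c_2,\dots,c_{2d-2}\}&\text{if $d$ is even},\\ \{c_2,c_4,\dots,c_{2d-2}\}&\text{if $d$ is odd}.\end{cases}
\]
The \textbf{selection point} of $c_0,\dots,c_{2d-1}$ is
\begin{equation}\label{eq:point}
y(c_0,\dots,c_{2d-1})=\Big(\sum_{e\in E}\frac1{|q(e)|}\Big)^{-1}\sum_{e\in E}\frac{e}{|q(e)|}.
\end{equation}
\end{definition}

Any $d+1$ points of $\Gamma$ are affinely independent. Hence $q$ is unique up to a scalar factor and does not vanish on $E$, so that \eqref{eq:point} is well defined.

\begin{theorem}[Point selection with $2d-1$ separators]\label{thm:upper}
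In the setting of Definition~\ref{def:point}, let $x_1,\dots,x_{2d}\in\Gamma$ satisfy
\begin{equation}\label{eq:interleave}
c_0\le x_1\le c_1\le x_2\le c_2\le\dots\le x_{2d-1}\le c_{2d-1}\le x_{2d}.
\end{equation}
Then $y(c_0,\dots,c_{2d-1})\in\conv\{x_1,\dots,x_{2d}\}$. Equivalently, every affine function $f$ that is nonnegative at $x_1,\dots,x_{2d}$ satisfies
\begin{equation}\label{eq:dual}
\sum_{e\in E}\frac{f(e)}{|q(e)|}\ge0 .
\end{equation}
\end{theorem}

The proof shows that, for almost every $s>0$, the sum in \eqref{eq:dual} has at least as many terms above $s$ as below $-s$. To see this we count the sign changes of the two functions $f+sq$ and $f-sq$. Counting intersections with multiples of a fully oscillating function is a classical device in the theory of Bernstein-type inequalities, found for instance in the work of M.~Riesz \cite{Riesz}. Here it is used at all heights $s$, and the result is integrated.

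\begin{remark}[On the role of $c_0$]
The point $c_0$ is only required to precede the other points. When $\Gamma$ is finite, the first point of $\Gamma$ serves for all tuples. The selection point is then a function of the $2d-1$ separators $c_1,\dots,c_{2d-1}$.
\end{remark}

\begin{remark}[Low dimensions]
For $d=2$, the selection point is the intersection of the diagonals $c_0c_2$ and $c_1c_3$. For $d=3$, it is the Radon point of the five separators. In these two cases the number of separators is the same as in \cite{AKNSS}. The improvement starts at $d=4$.
\end{remark}

The next two examples spell out \eqref{eq:dual} on the two most familiar convex curves.

\begin{example}[Moment curve in $\R^4$]
Take the separators with parameters $0,1,\dots,7$. Then $q(t)=(t-1)(t-3)(t-5)(t-7)$, and $|q|$ takes the values $105,15,9,15$ at $0,2,4,6$. Therefore every polynomial $f$ of degree at most four that is nonnegative somewhere in each of $[0,1],\dots,[6,7]$ and $[7,\infty)$ satisfies
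\[
3f(0)+21f(2)+35f(4)+21f(6)\ge0 .
\]
Equality holds for $f=\pm q$.
\end{example}

\begin{example}[Trigonometric curve]
Let $d=2m$, let $\gamma(t)=(\cos t,\sin t,\dots,\cos mt,\sin mt)$ on $[0,2\pi)$, and let $c_k=\gamma(k\pi/d)$. Then $q=\cos mt$, all the weights are equal, and the selection point is the origin. Thus a trigonometric polynomial of degree at most $m$ with negative mean is negative on the whole of one of $4m$ equal arcs of the circle.
\end{example}

\subsection{Optimality of the Number of Arcs}

With one arc fewer the conclusion fails, even if the single point is replaced by an arbitrary finite set.

\begin{theorem}[No finite piercing with $2d-1$ arcs]\label{thm:lower}
Let $\gamma$ be a convex curve in $\R^d$, let $\tau_0<\dots<\tau_{2d-1}$ be parameters, and let $Y\subset\R^d$ be finite. There are points $x_k\in\gamma((\tau_{k-1},\tau_k))$, $1\le k\le 2d-1$, such that
\[
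Y\cap\conv\{x_1,\dots,x_{2d-1}\}=\emptyset .
\]
\end{theorem}

The construction places a pair of very close points around every second separator, on a hierarchy of scales. Each pair accounts for two arcs but acts like a single point, which explains the factor $2$ in the threshold. Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\section{Tverberg Partitions of Homogeneous Sequences}\label{sec:tverberg}

\subsection{Rainbow Partitions - The Exact Threshold}

Divide a sequence of $Nr$ points into $N$ consecutive blocks of $r$ points. A partition into $r$ parts is \emph{rainbow} if every part has exactly one point in every block.

\begin{theorem}[Rainbow partitions]\label{thm:rainbow}
Let $r\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $N\ge2d$, then all the rainbow partitions of a homogeneous sequence of $Nr$ points in $\R^d$ are Tverberg partitions, and one point is common to the convex hulls of all their parts.
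\item If $N\le 2d-1$ and $r\ge d+1$, then every convex curve in $\R^d$ carries a sequence of $Nr$ points with a rainbow partition that is not a Tverberg partition.
\end{enumerate}
\end{theorem}

\subsection{Alternating Partitions with Tolerance}

The inequalities in \eqref{eq:interleave} are not strict, so consecutive blocks may share a point. This gives the following bound.

\begin{theorem}[Alternating partitions]\label{thm:alternating}
For all $d\ge2$, $r\ge2$ and $t\ge0$,
\begin{equation}\label{eq:alternating}
c_t(d,r)\le 2d(r-1)+rt+1 .
\end{equation}
In particular $c_0(d,r)\le 2dr$.
\end{theorem}

\begin{remark}[On the sharpness of \eqref{eq:alternating}]
Together with the lower bound recalled in Section~\ref{sec:background}, the theorem gives
\[
(d+1)(r-1)+1\le c_0(d,r)\le 2d(r-1)+1 ,
\]
which determines $c_0(d,r)$ within a factor of two for all $d$ and $r$. The coefficient of $t$ in \eqref{eq:alternating} is optimal, because each part must contain more than $t$ points.
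\end{remark}

\section{Weak Nets on Convex Curves}\label{sec:nets}

We combine Theorem~\ref{thm:upper} with the combinatorial part of \cite{AKNSS}. A \emph{$k$-chain} in $\{1,\dots,\ell\}$ is a sequence of $k$ consecutive, disjoint and nonempty intervals of integers. A $j$-tuple \emph{stabs} the chain if its entries lie in $j$ different intervals of the chain. We need the following statement.

\begin{proposition}[Stabbing interval chains, \cite{AKNSS}]\label{prop:chains}
Fix an odd integer $j\ge5$ and put $\kappa=\lfloor j/2\rfloor-1$. There is a constant $C_j$ with the following property. For every $m\ge3$ there is an integer $P_j(m)\le 2^{C_jm^\kappa\log m}$ such that, for every $\ell\ge2$, all the $P_j(m)$-chains in $\{1,\dots,\ell\}$ are stabbed by a family of at most $C_j\,\ell\,\alpha_m(\ell)$ $j$-tuples.
\end{proposition}

\begin{corollary}[Weak nets]\label{cor:nets}
Fix $d\ge3$. For all sufficiently small $\varepsilon>0$, every finite homogeneous set in $\R^d$, and in particular every finite subset of a convex curve, has a weak $\varepsilon$-net of size at most
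\[
\frac1\varepsilon\;2^{\,O\left(\alpha(1/\varepsilon)^{d-2}\log\alpha(1/\varepsilon)\right)},
\]
where the implied constant depends only on $d$.
\end{corollary}

In view of the lower bound of \cite{BMN}, the optimal exponent of $\alpha(1/\varepsilon)$ for convex curves grows linearly with $d$. By Theorem~\ref{thm:lower}, the number of separators in this construction cannot be reduced, even if finitely many net points are assigned to each tuple and are required only to pierce the hulls of all interleaving sets together.

\section{Conclusion}\label{sec:conclusion}

The number of consecutive arcs of a convex curve in $\R^d$ that forces a common point for all transversals is exactly $2d$. It depends neither on the curve nor on the arcs. This settles the point selection problem and the threshold for rainbow partitions with $r\ge d+1$ parts, and it shows that $c_0(d,r)$ has order $dr$.

Two finer questions are not settled here. The transversals built in Theorem~\ref{thm:lower} are nested around the separators, so they do not form an alternating partition, and we do not determine the exact value of $c_0(d,r)$. For weak nets on general convex curves, we leave the exponent between $\lfloor d/2\rfloor-1$ and $d-2$.

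\begin{thebibliography}{99}

\bibitem{AKNSS} N.~Alon, H.~Kaplan, G.~Nivasch, M.~Sharir and S.~Smorodinsky. Weak $\varepsilon$-nets and interval chains. \emph{Journal of the ACM}, 55(6), Article 28, 2008.

\bibitem{Alt} \emph{Alternating Tverberg partitions with tolerance}. Preprint, arXiv:2612.40327.

\bibitem{BH} S.~Bereg and M.~Haghpanah. New lower bounds for Tverberg partitions with tolerance in the plane. \emph{Discrete Applied Mathematics}, 283:596--603, 2020.

\bibitem{BLN} B.~Bukh, P.-S.~Loh and G.~Nivasch. Classifying unavoidable Tverberg partitions. \emph{Journal of Computational Geometry}, 8(1):174--205, 2017.

\bibitem{BMN} B.~Bukh, J.~Matou\v{s}ek and G.~Nivasch. Lower bounds for weak epsilon-nets and stair-convexity. \emph{Israel Journal of Mathematics}, 182:199--228, 2011.

\bibitem{KS} S.~Karlin and W.~J.~Studden. \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, 1966.

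\bibitem{MW} J.~Matou\v{s}ek and U.~Wagner. New constructions of weak $\varepsilon$-nets. \emph{Discrete \& Computational Geometry}, 32:195--206, 2004.

\bibitem{PS} M.~A.~Perles and M.~Sigron. Tverberg partitions of points on the moment curve. \emph{Discrete \& Computational Geometry}, 57:56--70, 2017.

\bibitem{Por} A.~P\'or. Universality of vector sequences and universality of Tverberg partitions. Preprint, arXiv:1805.07197, 2018.

\bibitem{Riesz} M.~Riesz. Eine trigonometrische Interpolationsformel und einige Ungleichungen f\"ur Polynome. \emph{Jahresbericht der Deutschen Mathematiker-Vereinigung}, 23:354--368, 1914.

\bibitem{SS} P.~Sober\'on and R.~Strausz. A generalisation of Tverberg's theorem. \emph{Discrete \& Computational Geometry}, 47:455--460, 2012.

\bibitem{Tverberg} H.~Tverberg. A generalization of Radon's theorem. \emph{Journal of the London Mathematical Society}, 41:123--128, 1966.

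\end{thebibliography}

\newpage
\appendix

\section{Proofs and Intermediate Results}

\subsection{Proofs of Results from Section~\ref{sec:selection}}

\subsubsection{Proof of Theorem~\ref{thm:upper}}

Write $y$ for the selection point. The left-hand side of \eqref{eq:dual} is a positive multiple of $f(y)$. By the separation theorem, the two assertions of the theorem are therefore equivalent, and we prove \eqref{eq:dual}. After adding an arbitrarily small positive constant to $f$, we may assume that
\begin{equation}\label{eq:generic}
f(x_k)>0\quad(1\le k\le 2d),\qquad f(c_k)\ne0\quad(k\text{ odd}).
\end{equation}
The general case follows by letting this constant tend to zero.

\medskip\noindent\textbf{Counting at a fixed height.}
Let $s>0$ be such that neither of the affine functions
\[
f_+=f+sq,\qquad f_-=f-sq
\]
vanishes at any of the points $x_k$, at any $c_k$ with $k$ odd, or at any point of $E$. By \eqref{eq:generic}, and since $q$ does not vanish on $E$, this excludes only finitely many values of $s$. For each of these points $z$, put
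\[
\nu_s(z)=\un\{f_+(z)<0\}+\un\{f_-(z)<0\}\in\{0,1,2\}.
\]
We have
\begin{equation}\label{eq:nu}
\nu_s(x_k)\le1\quad\text{for all }k,\qquad \nu_s(c_k)\in\{0,2\}\quad\text{for odd }k.
\end{equation}
The first relation holds because $f_++f_-=2f$ is positive at $x_k$. The second holds because $f_+=f_-=f$ wherever $q$ vanishes.

For a sequence of such points, call \emph{cost} the number of sign changes of $f_+$ along it plus the number of sign changes of $f_-$. The cost of a two-term sequence $(z,z')$ is at least $|\nu_s(z)-\nu_s(z')|$, and costs add up when sequences are joined at a common end point.

Let $e\in E$, let $x$ be one of the $x_k$, and let $b$ be one of $c_1,c_3,\dots,c_{2d-1}$. We claim that
\begin{equation}\label{eq:triple}
\text{the cost of $(e,x,b)$, and of $(b,x,e)$, is at least $\nu_s(e)$.}
\end{equation}
There is nothing to prove if $\nu_s(e)=0$. If $\nu_s(e)=1$, the cost is at least $|\nu_s(e)-\nu_s(b)|=1$ by \eqref{eq:nu}. If $\nu_s(e)=2$ and $\nu_s(x)=0$, the step between $e$ and $x$ costs $2$. If $\nu_s(e)=2$ and $\nu_s(x)=1$, each of the two steps costs at least $1$. By \eqref{eq:nu} there is no other case.

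We now deduce that
\begin{equation}\label{eq:count}
\sum_{e\in E}\nu_s(e)\le|E| .
\end{equation}

\medskip\noindent\textbf{Even dimension.}
Here $|E|=d$. Consider the closed sequence
\[
c_0,\ x_1,\ c_1,\ x_2,\ \dots,\ c_{2d-1},\ x_{2d},\ c_0 .
\]
Without its last term it is nondecreasing, so by Lemma~\ref{lem:signs}(iii) each of $f_+$ and $f_-$ has at most $d+1$ sign changes along the closed sequence. The number of sign changes along a closed sequence is even. Since $d$ is even, each function has at most $d$ of them, and the cost is at most $2d$.

On the other hand, put $c_{2d}=c_0$. The sequence is the concatenation of the triples $(c_{k-1},x_k,c_k)$, $1\le k\le 2d$. Each triple has the form considered in \eqref{eq:triple}, and each $e\in E$ is an end of exactly two triples. So the cost is at least $2\sum_{e\in E}\nu_s(e)$, and \eqref{eq:count} follows.

\medskip\noindent\textbf{Odd dimension.}
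Here $|E|=d-1$. Suppose that $\sum_{e\in E}\nu_s(e)\ge d$, and consider the nondecreasing sequence
\[
c_1,\ x_2,\ c_2,\ \dots,\ x_{2d-1},\ c_{2d-1}.
\]
It is the concatenation of the triples $(c_{k-1},x_k,c_k)$, $2\le k\le 2d-1$, and again each $e\in E$ is an end of two of them. By \eqref{eq:triple} its cost is at least $2d$. By Lemma~\ref{lem:signs}(iii), each of $f_+$ and $f_-$ then has exactly $d$ sign changes along it.

Since $d$ is odd, and $f_\pm=f$ at both ends, $f(c_1)$ and $f(c_{2d-1})$ have opposite signs. If $f(c_1)<0$, both $f_+$ and $f_-$ are negative at $c_1$, while one of them is positive at $x_1$. That function has $d+1$ sign changes once $x_1$ is put in front of the sequence, contrary to Lemma~\ref{lem:signs}(iii). If $f(c_{2d-1})<0$, we reach the same contradiction by appending $x_{2d}$. This proves \eqref{eq:count}.

\medskip\noindent\textbf{Integration over the height.}
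For $e\in E$ put $v_e=f(e)/|q(e)|$. The two numbers $f_\pm(e)$ are $|q(e)|(v_e+s)$ and $|q(e)|(v_e-s)$, in some order. Hence, for every admissible $s$,
\[
1-\nu_s(e)=\un\{v_e>s\}-\un\{v_e<-s\}.
\]
The integral of the right-hand side over $s\in(0,\infty)$ equals $v_e$. Since \eqref{eq:count} holds for all but finitely many $s$, we get
\[
\sum_{e\in E}v_e=\int_0^\infty\sum_{e\in E}\big(1-\nu_s(e)\big)\,ds\ge0 ,
\]
which is \eqref{eq:dual}. \qed

\subsubsection{Proof of Theorem~\ref{thm:lower}}

Put $a_i=\gamma(\tau_{2i-1})$ for $1\le i\le d-1$. The point $a_i$ is the common end of the arcs on which $x_{2i-1}$ and $x_{2i}$ must lie. For $0\le j\le d-1$, define
\[
F_j=\conv\{a_1,\dots,a_j\},\qquad S_j=\conv\{a_1,\dots,a_j,\ x_{2j+1},\dots,x_{2d-1}\},
\]
with $F_0=\emptyset$. We choose the points $x_k$ from right to left so that
\begin{equation}\label{eq:invariant}
Y\cap S_j\subset F_j
\end{equation}
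holds for $j=d-1,d-2,\dots,0$. For $j=0$ this is the assertion of the theorem.

\medskip\noindent\textbf{The last point.}
For every $y\in Y\setminus\aff\{a_1,\dots,a_{d-1}\}$, the set $\aff\{a_1,\dots,a_{d-1},y\}$ is a hyperplane, and it contains finitely many points of the curve. Choose $x_{2d-1}\in\gamma((\tau_{2d-2},\tau_{2d-1}))$ outside all these hyperplanes.

A point $y\in S_{d-1}\setminus F_{d-1}$ has a positive barycentric coordinate on $x_{2d-1}$. The points $a_1,\dots,a_{d-1},x_{2d-1}$ are affinely independent, so $y\notin\aff\{a_1,\dots,a_{d-1}\}$, and $x_{2d-1}\in\aff\{a_1,\dots,a_{d-1},y\}$. By the choice of $x_{2d-1}$, such a point is not in $Y$. Thus \eqref{eq:invariant} holds for $j=d-1$.

\medskip\noindent\textbf{Inductive step.}
Assume \eqref{eq:invariant} for some $j$ with $1\le j\le d-1$. The set $S_j$ is compact and $Y$ is finite. So there is $\delta>0$ such that every point of $Y\setminus S_j$ is at distance more than $\delta$ from $S_j$. By continuity of $\gamma$, we can choose $x_{2j-1}$ and $x_{2j}$ on their open arcs, within distance $\delta$ of $a_j$. Then $S_{j-1}$ lies in the closed $\delta$-neighbourhood of $S_j$, and hence
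\[
Y\cap S_{j-1}\subset Y\cap S_j\subset F_j .
\]
It remains to show that $S_{j-1}\cap F_j\subset F_{j-1}$. Suppose that $y\in S_{j-1}\cap F_j$ and $y\notin F_{j-1}$. Write $y$ as a convex combination of the points defining $F_j$, and subtract a convex combination of the points defining $S_{j-1}$ that also equals $y$. The result is an affine dependence on the points
\[
a_1<\dots<a_{j-1}<x_{2j-1}<a_j<x_{2j}<\dots<x_{2d-1}.
\]
Its coefficient on $a_j$ is positive, and its coefficients on all the $x_k$ are nonpositive. A subsequence along which the coefficients are nonzero and alternate in sign has at most $j-1$ terms among $a_1,\dots,a_{j-1}$, and at most three terms after them. Its length is therefore at most $j+2\le d+1$. This contradicts Lemma~\ref{lem:signs}(ii), and \eqref{eq:invariant} holds for $j-1$. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}}

The curve is homogeneous by Lemma~\ref{lem:curve}. For (i), apply Theorem~\ref{thm:upper} with $c_k=\gamma(\tau_k)$, $0\le k\le 2d-1$, to the first $2d$ points of a transversal. For (ii), subdivide the arcs until there are exactly $2d-1$ of them, and apply Theorem~\ref{thm:lower}. A transversal of the new arcs contains a transversal of the original ones. \qed

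\subsection{Proofs of Results from Section~\ref{sec:tverberg}}

\subsubsection{Proof of Theorem~\ref{thm:rainbow}}

For (i), let $c_0$ be the first point of the sequence, and let $c_k$ be the last point of the $k$-th block for $1\le k\le 2d-1$. Since $r\ge2$, we have $c_0<c_1<\dots<c_{2d-1}$. The first $2d$ points of any part of any rainbow partition satisfy \eqref{eq:interleave}. So the convex hull of this part contains $y(c_0,\dots,c_{2d-1})$.

For (ii), fix $N$ consecutive open arcs of the curve. By Theorem~\ref{thm:lower}, applied to a subdivision of these arcs and to singletons $Y$, the convex hulls of their transversals have empty intersection. These hulls are compact, so by Helly's theorem $d+1$ of them already have empty intersection. By compactness this persists under small perturbations of the points. We may therefore assume that the $d+1$ transversals are pairwise disjoint. Add $r-d-1$ further transversals, disjoint from these and from each other. The $r$ points on each arc form a block, and the $r$ transversals form a rainbow partition that is not Tverberg. \qed

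\subsubsection{Proof of Theorem~\ref{thm:alternating}}

Let $n=2d(r-1)+rt+1$, and let $p_1<\dots<p_n$ be homogeneous. Let $D\subset\{1,\dots,n\}$ be the set of deleted indices, with $|D|\le t$. The \emph{colour} of a positive integer is its residue modulo $r$. Put $u_0=1$. For $1\le k\le 2d$, let $u_k$ be the least integer such that $\{u_{k-1},\dots,u_k\}\setminus D$ contains all $r$ colours. As $r\ge2$, the sequence $(u_k)$ is strictly increasing.

Let $t_k$ be the number of elements of $D$ in $\{u_{k-1},\dots,u_k-1\}$. The first integer that is at least $u_{k-1}$ and has the colour of $u_k$ is at most $u_{k-1}+r-1$. By minimality of $u_k$, all the integers of this colour in $\{u_{k-1},\dots,u_k-1\}$ belong to $D$. Hence
\[
u_k\le u_{k-1}+(r-1)+rt_k .
\]
Since $\sum_kt_k\le t$, summing over $k$ gives $u_{2d}\le n$.

Put $c_k=p_{u_k}$ for $0\le k\le 2d-1$. For each colour and each $k$, choose a point $x_k$ of this colour whose index lies in $\{u_{k-1},\dots,u_k\}\setminus D$. These points satisfy \eqref{eq:interleave}. By Theorem~\ref{thm:upper}, the point $y(c_0,\dots,c_{2d-1})$ lies in the convex hull of the remaining points of every colour. \qed

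\subsection{Proof of Corollary~\ref{cor:nets}}

The reduction to interval chains is that of \cite{AKNSS}, and we include it for completeness. Put $j=2d-1$, so that $\kappa=d-2$ in Proposition~\ref{prop:chains}, and set
\[
m=\max\{3,\alpha(1/\varepsilon)\},\qquad P=P_j(m),\qquad \ell=2\lceil1/\varepsilon\rceil(P+1).
\]
Then $\ell$ is of the size claimed in the corollary. For small $\varepsilon$ we have $\ell\le\varepsilon^{-2}$, and so $\alpha_{m-1}(\ell)\le\alpha_2(\ell)\le1/\varepsilon$. It follows that $\alpha_m(\ell)\le1+\alpha_m(1/\varepsilon)\le4$. By Proposition~\ref{prop:chains}, there is a family $\mathcal F$ of at most $4C_j\ell$ increasing $j$-tuples that stabs all the $P$-chains in $\{1,\dots,\ell\}$.

Let $X$ be a homogeneous set of $n$ points. If $n<2\ell$, then $X$ itself is a net of the required size. Otherwise split $X$ into consecutive groups $G_1<\dots<G_\ell$, each having between $2$ and $2n/\ell$ points. Let $s_0$ be the first point of $X$, and let $s_u$ be the last point of $G_u$. We claim that
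\[
Y=\big\{y(s_0,s_{u_1},\dots,s_{u_j}):(u_1,\dots,u_j)\in\mathcal F\big\}
\]
is a weak $\varepsilon$-net.

A convex set $K$ that contains at least $\varepsilon n$ points of $X$ meets at least $\varepsilon\ell/2\ge P+1$ groups. Choose indices $i_0<\dots<i_P$ and points $z_h\in K\cap G_{i_h}$. The intervals $\{i_{h-1},\dots,i_h-1\}$, $1\le h\le P$, form a $P$-chain. Some $(u_1,\dots,u_j)\in\mathcal F$ stabs it, say in the intervals numbered $h_1<\dots<h_j$. Then
\[
s_0\le z_{h_1-1}\le s_{u_1}\le z_{h_1}\le s_{u_2}\le\dots\le s_{u_j}\le z_{h_j}.
\]
By Theorem~\ref{thm:upper}, the corresponding point of $Y$ belongs to $K$. \qed

\section{Auxiliary Lemmas}

The two facts below are classical (see \cite{KS}). We prove them in the form used above.

\begin{lemma}\label{lem:signs}
Let $\Gamma\subset\R^d$ be homogeneous.
\begin{enumerate}[label=(\roman*)]
\item Any $d+1$ or fewer points of $\Gamma$ are affinely independent.
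\item For every nonzero affine dependence $(\lambda_z)$ on $\Gamma$, there are points $z_0<\dots<z_{d+1}$ at which the coefficients are nonzero and alternate in sign.
\item If an affine function $f$ does not vanish at any of the points $z_1\le\dots\le z_n$ of $\Gamma$, then $f(z_1),\dots,f(z_n)$ has at most $d$ sign changes.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the definition. Given $z_0<\dots<z_{d+1}$, let $\Delta_i$ be the determinant of the $d+1$ points other than $z_i$. By Cramer's rule, $((-1)^i\Delta_i)$ is an affine dependence on these points, and by (i) it is the only one up to a scalar. Its coefficients are nonzero and alternate in sign.

For (ii), consider the nonzero dependences $\mu$ such that $\mu_z\lambda_z>0$ whenever $\mu_z\ne0$, and take one with the smallest support. By (i) this support has at least $d+2$ points. Suppose that it has more, and let $\eta$ be a nonzero dependence on $d+2$ of them. Take the real number $\theta$ of least absolute value for which $\mu+\theta\eta$ vanishes at a point of the support of $\mu$. Then $\mu+\theta\eta$ is nonzero, satisfies the same sign condition and has a smaller support, which is impossible. So the support has exactly $d+2$ points. On these points $\mu$ alternates in sign, and hence so does $\lambda$.

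For (iii), $d+1$ sign changes would give distinct points $w_0<\dots<w_{d+1}$ at which $f$ alternates in sign. With $\Delta_i$ defined from these points, the terms of $\sum_i(-1)^i\Delta_if(w_i)$ would be nonzero and of the same sign. But this sum vanishes, because $f$ is affine.
\end{proof}

\begin{lemma}\label{lem:curve}
A convex curve is injective, and its image, ordered by the parameter, is homogeneous.
\end{lemma}

\begin{proof}
If the determinant of $\gamma(t_0),\dots,\gamma(t_d)$ vanished for some $t_0<\dots<t_d$, then $d+1$ parameters would be mapped into one hyperplane. So it never vanishes, and in particular $\gamma$ is injective. The determinant is continuous on the connected set of increasing $(d+1)$-tuples, and therefore has constant sign.
\end{proof}

\end{document}
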